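\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{Canonical reductions, traces and the type of affine monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{13H10, 13C40, 20M14, 20M25}

\begin{document}

\begin{abstract}
We prove that the Cohen-Macaulay type of the monomial curves in $\mathbb A^\nu$ having a canonical reduction is bounded if and only if $\nu\le 4$. Moreover, we determine how much of the nearly Gorenstein property is needed to bound the type in $\mathbb A^4$ and $\mathbb A^5$: it is enough that the trace of the canonical module contains $\nu-3$ of the $\nu$ coordinates, or fixed powers of them, whereas $\nu-4$ coordinates are not enough in any embedding dimension.
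\end{abstract}

\keywords{Canonical reduction, nearly Gorenstein ring, canonical trace, type of a numerical semigroup, linkage}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field and let $R=\Bbbk[t^{n_1},\dots,t^{n_\nu}]$ be the coordinate ring of a monomial curve in $\mathbb A^\nu$, where $n_1,\dots,n_\nu$ minimally generate a numerical semigroup $S$. The images of the homomorphisms from the canonical module $\omega_R$ to $R$ generate an ideal $\tr(\omega_R)$, which is the whole ring exactly when $R$ is Gorenstein. Following Herzog, Hibi, and Stamate \cite{HHS}, $R$ is nearly Gorenstein if $\tr(\omega_R)$ contains all the coordinates $t^{n_1},\dots,t^{n_\nu}$.

A weaker notion is due to Rahimi \cite{R}: a one-dimensional ring has a canonical reduction if some canonical ideal is a reduction of its maximal ideal. For a monomial curve this places the coordinate of smallest degree in the trace. Together with the almost symmetric semigroups of Barucci and Fr\"oberg \cite{BF}, these notions form a chain of implications (see \cite{MS1}):
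\[
\text{almost symmetric}\ \Rightarrow\ \text{nearly Gorenstein}\ \Rightarrow\ \text{canonical reduction}.
\]

The type of a numerical semigroup is at most two if $\nu\le3$, while Backelin showed that it is unbounded for $\nu=4$, see \cite{FGH}. Moscariello \cite{M1} and Stamate \cite{S} asked whether the first two conditions of the chain restore a bound depending only on $\nu$. For $\nu=4$ the type is at most three under either condition, by \cite{M1} and \cite{MS1}. For $\nu=5$ it is at most $473$ in the almost symmetric case \cite{M2}, and it is also bounded in the nearly Gorenstein case \cite{MS2}. Moscariello and Strazzanti \cite[Question 4.4]{MS1} brought the third condition into the problem, asking whether the type of a four-generated semigroup with a canonical reduction is at most four. These questions are collected in the survey \cite[Section 5]{MSa}.

In this paper we solve the boundedness problem for the third class in every embedding dimension. The type is bounded for $\nu\le 4$, but for every $\nu\ge5$ there are semigroups with a canonical reduction of arbitrarily large type. With five generators one can take
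\[
\langle\, h(h+1)q,\ h(h+2)q-1,\ h(h+2)q,\ (h+1)^2q,\ (h+1)^2q+1\,\rangle,\qquad q=2h-1,\quad h\ge2,
\]
whose type is $q$. So in $\mathbb A^5$ one coordinate in the trace does not control the type, whereas five coordinates do. We prove that the exact number needed is two, and that fixed powers of two coordinates already suffice. This contains the boundedness statements of \cite{M1,M2,MS1,MS2}.

Our results have two limitations. We do not settle the question of Moscariello and Stamate for nearly Gorenstein semigroups with six or more generators. Also, our bounds are explicit but very large: they do not improve the constants known for nearly Gorenstein semigroups, and they do not give the value four proposed in \cite{MS1}.

The paper is organized as follows. Section 1 contains the notation and a criterion for membership in the trace. In Section 2 we show that a large type produces an arithmetic progression of factorizations, whose steps obey two combinatorial rules; the bound, Theorem \ref{bounded}, follows because these rules cannot be satisfied when $\nu\le5$. In Section 3 we obtain the above family by linking a monomial curve to a multiple line, see Theorem \ref{family} and Corollary \ref{threshold}. The last section lists some questions.

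\section{Preliminaries and the trace}

Let $S=\langle n_1,\dots,n_\nu\rangle$ be a numerical semigroup with minimal generators $n_1,\dots,n_\nu$; we do not assume that they are in increasing order. The smallest of them is the multiplicity of $S$. We write $\F(S)$ for the largest integer not in $S$ and
\[
\PF(S)=\{f\in\Z\setminus S\mid f+n_j\in S\text{ for }j=1,\dots,\nu\}
\]
for the set of pseudo-Frobenius numbers. Its cardinality $t(S)$ is the type of $S$, and it equals the minimal number of generators of the canonical module of $\Bbbk[S]$. An integer $s$ is not in $S$ if and only if $f-s\in S$ for some $f\in\PF(S)$. We refer to \cite{RG} for the basic theory.

The canonical ideal $K(S)=\{z\in\Z\mid \F(S)-z\notin S\}$ has minimum $0$, and its minimal generators are the integers $\F(S)-f$ with $f\in\PF(S)$. The graded canonical module of $\Bbbk[S]$ is spanned by the powers of $t$ with exponent in $K(S)-\F(S)$, see \cite{GW}. Its trace corresponds to
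\[
\tr(S)=K(S)+(S-K(S)),\qquad\text{where } S-K(S)=\{x\in\Z\mid x+K(S)\subseteq S\},
\]
see \cite{HHS}. Thus $S$ is nearly Gorenstein if every $n_j$ is in $\tr(S)$.

A semigroup $S$ of multiplicity $m$ has a canonical reduction if $m+K(S)\subseteq S$, that is, if $m+\F(S)-f\in S$ for every $f\in\PF(S)$; see \cite{R} and \cite[Section 4]{MS1}. In this case $m\in\tr(S)$. The same semigroups are called positioned in \cite{BFR}.

The following lemma is the computation of \cite[Proposition 1.1]{MS1}, written for an arbitrary element.

\begin{lemma}\label{criterion}
An integer $s$ is in $\tr(S)$ if and only if there is an integer $g\notin S$ such that $g+s-f\in S$ for every $f\in\PF(S)$.
\end{lemma}

\begin{proof}
The elements of $K(S)$ are the integers $\F(S)-g$ with $g\notin S$. Hence $s\in\tr(S)$ if and only if $s-\F(S)+g\in S-K(S)$ for some $g\notin S$. It is enough to test this condition on the generators $\F(S)-f$ of $K(S)$.
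\end{proof}

For $z\in\Z^\nu$ we set $\deg z=\sum_j z_jn_j$. A factorization of $s$ is a vector $z\in\N^\nu$ of degree $s$. We denote by $z^+$ and $z^-$ the positive and negative parts of $z$, so that $z=z^+-z^-$, and we put $|z|=z^++z^-$. Vectors are compared coordinatewise, and $e_1,\dots,e_\nu$ is the standard basis.

\section{On the type of a semigroup with generators in the trace}

We begin with a closure operation on a finite set $V\subseteq\Z^\nu$. For a non-empty subset $X\subseteq V$, let $c(X)\in\N^\nu$ be the coordinatewise maximum of the vectors $|y|$ with $y\in X$, and let $\supp X$ be the support of $c(X)$.

\begin{definition}
A non-empty subset $X\subseteq V$ is closed if it contains every $x\in V$ such that $x^+\le c(X)$ or $x^-\le c(X)$. We denote by $[X]$ the smallest closed set containing $X$.
\end{definition}

The set $[X]$ is obtained from $X$ by adding such vectors $x$ one at a time. We write $[x]$ and $[x,y]$ for the closures of $\{x\}$ and $\{x,y\}$. Let us say that $x$ \emph{exceeds} $y$ at the index $i$ if $|x_i|>|y_i|$. The definition immediately gives the following fact.
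\begin{equation}\label{exceed}
\parbox{0.86\textwidth}{If $x\in V\setminus[X]$, there are two indices $i,j$ with $x_i>0>x_j$ such that $x$ exceeds every vector of $X$ both at $i$ and at $j$.}
\end{equation}

\begin{lemma}\label{move}
Assume that $V$ has at most $\ell+1$ elements, all of the same degree. Let $X\subseteq V$ be non-empty and let $M$ be a positive integer. If $s\in S$ has a factorization $z\ge4^\ell M\,c(X)$, then it has a factorization $z'\ge M\,c([X])$.
\end{lemma}

\begin{proof}
At most $\ell$ vectors have to be added to $X$, so it is enough to show that each addition costs a factor $4$. Put $c=c(X)$, assume $z\ge4Mc$, and choose $y\in X$. If $x\in V$ and $x^-\le c$, then $x=|x|-2x^-\ge|x|-2c$ and
\[
z+M(x-y)\ \ge\ 4Mc+M(|x|-2c)-Mc\ =\ M(c+|x|)\ \ge\ M\,c(X\cup\{x\}).
\]
The left-hand side has degree $s$, because $\deg x=\deg y$. If $x^+\le c$, the same estimate holds for $z+M(y-x)$.
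\end{proof}

\begin{definition}
Let $I\subseteq\{1,\dots,\nu\}$. An $I$-system in $\Z^\nu$ consists of non-zero vectors $v_1,\dots,v_\nu$ and $w_k$, $k\in I$, satisfying the following conditions, where closures are taken in the set $V$ of all these vectors:
\begin{enumerate}
\item[(a)] $j\notin\supp[v_j]$ for every $j$;
\item[(b)] if $k\in I$ and $j\in\supp[w_k]$, then $k\notin\supp[w_k,v_j]$.
\end{enumerate}
\end{definition}

Since $w_k\ne0$, condition (b) implies that $k\notin\supp[w_k]$. It is modelled on the relation between the zeros of two row factorization matrices found in \cite{M1} and \cite[Lemma 2.3]{MS1}. The difference is that our vectors will be steps of arithmetic progressions of factorizations. We produce these progressions by comparing residues, as in Minkowski's classical bound for the number of facets of a parallelohedron.

\begin{proposition}\label{system}
Let $\nu\ge4$ and $r\ge1$, and set
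\[
\ell=2\nu-4,\quad a=r^{\nu-3},\quad L=4^{2\ell+1}r,\quad N=2L+a,\quad C(\nu,r)=3^aN^{\nu(2\nu-3)+3a}.
\]
Let $I\subseteq\{1,\dots,\nu\}$ have $\nu-3$ elements and assume that $rn_k\in\tr(S)$ for every $k\in I$. If $t(S)>C(\nu,r)$, then there exists an $I$-system in $\Z^\nu$.
\end{proposition}

\begin{proof}
By Lemma \ref{criterion}, for every $k\in I$ there is an integer $g_k\notin S$ such that $g_k+rn_k-f\in S$ for all $f\in\PF(S)$.

Let $H$ be the monoid generated by the three integers $n_j$ with $j\notin I$, and let $d$ be their greatest common divisor. The numerical semigroup $H/d$ has type at most two by \cite[Theorem 11]{FGH}. Therefore, there are $\phi_1,\phi_2\in d\Z\setminus H$, possibly equal, such that every $s\in d\Z\setminus H$ satisfies $\phi_1-s\in H$ or $\phi_2-s\in H$. Let $E$ be the set of the sums $\sum_{k\in I}\lambda_kn_k$ with $0\le\lambda_k<r$. It has at most $a$ elements.

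We attach some data to each $f\in\PF(S)$. First, we choose factorizations in $\N^\nu$ of the $2\nu-3$ elements
\begin{equation}\label{elements}
f+n_j\quad(j=1,\dots,\nu),\qquad\qquad g_k+rn_k-f\quad(k\in I).
\end{equation}
Next, let $\varepsilon\in E$ and note that $f-\varepsilon\notin H$. If $f-\varepsilon\notin d\Z$, we give $\varepsilon$ the label $0$. Otherwise we give it a label $b\in\{1,2\}$ such that $\phi_b-f+\varepsilon\in H$, and we choose a factorization in $\N^3$ of this element of $H$.

There are at most $C(\nu,r)$ possibilities for the labels together with the residues modulo $N$ of all the chosen factorizations. Hence two distinct pseudo-Frobenius numbers $f$ and $f'$ have the same labels and congruent factorizations. In particular, $\delta=(f'-f)/N$ is a non-zero integer. Put $f_i=f+i\delta$ for $i=0,\dots,N$. If $z$ and $z'$ are corresponding factorizations for $f$ and $f'$, then
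\begin{equation}\label{interpolate}
z+i\,\frac{z'-z}{N}
\end{equation}
is a non-negative integer vector, and it factorizes the corresponding element for $f_i$. So the elements \eqref{elements} belong to $S$ also when $f$ is replaced by $f_i$. Moreover, if $\varepsilon$ has label $b\ne0$, then $\phi_b-f_i+\varepsilon\in H$, and thus $f_i-\varepsilon\notin H$.

We claim that $f_i\notin S$ for some $i$ in the range $L\le i\le L+a$. Let $o$ be the order of $\delta$ in $\Z/d\Z$. If $\varepsilon$ has label $0$, the set of the integers $i$ such that $f+i\delta-\varepsilon\in d\Z$ is either empty or a non-zero residue class modulo $o$. We can choose $i$ in our range outside all these classes: if $o\le a+1$ we take a multiple of $o$, and if $o>a+1$ each of the at most $a$ classes meets the range at most once. For this $i$ we have $f_i-\varepsilon\notin H$ for every $\varepsilon\in E$. On the other hand, $g_k+rn_k-f_i\in S$ and $g_k\notin S$, so the $k$-th coordinate of any factorization of $f_i$ would be less than $r$ for every $k\in I$. This would give $f_i\in E+H$, and the claim follows.

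Fix this index $i$. Let $v_j$ be the step $(z'-z)/N$ attached to $f+n_j$, and let $w_k$ be the opposite of the step attached to $g_k+rn_k-f$. These vectors have degree $\delta$, so they are non-zero, and there are at most $\ell+1$ of them. Since $i\ge L$ and $N-i\ge L$, the vector \eqref{interpolate} is at least $L|z'-z|/N$. Thus $f_i+n_j$ has a factorization that is at least $L|v_j|$, and $g_k+rn_k-f_i$ has one that is at least $L|w_k|$.

By Lemma \ref{move}, $f_i+n_j$ has a factorization that is at least $c([v_j])$. Since $f_i\notin S$, its $j$-th coordinate is zero, and (a) holds.

To prove (b), let $j\in\supp[w_k]$ and $M=4^{\ell+1}r$. By Lemma \ref{move}, $g_k+rn_k-f_i$ has a factorization $z\ge M\,c([w_k])$. Since $e_j\le c([w_k])$, we have $z-e_j\ge(M-1)|w_k|$. Adding to $z-e_j$ a factorization of $f_i+n_j$ that is at least $L|v_j|$, we get a factorization of $g_k+rn_k$ that is at least $4^\ell r\,c(\{w_k,v_j\})$. By Lemma \ref{move} again, $g_k+rn_k$ has a factorization that is at least $r\,c([w_k,v_j])$. As $g_k\notin S$, it follows that $k\notin\supp[w_k,v_j]$.
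\end{proof}

\begin{proposition}\label{nosystem}
If $\nu\in\{4,5\}$ and $I$ has $\nu-3$ elements, there are no $I$-systems in $\Z^\nu$.
\end{proposition}

\begin{proof}
Suppose that an $I$-system exists. Let $T$ be the complement of $I$, and call a vector of the system \emph{inner} if its support is contained in $T$. If $x$ and $x'$ are inner, then $x\in[x']$ or $x'\in[x]$. Indeed, otherwise \eqref{exceed} gives two indices of $T$ at which $x$ exceeds $x'$ and two at which $x'$ exceeds $x$, while $T$ has three elements. Therefore, as soon as inner vectors exist, we can fix an inner vector $x$ such that
\begin{equation}\label{minimal}
x\in[x']\quad\text{for every inner vector }x'.
\end{equation}

Let $\nu=4$ and $I=\{1\}$. Then $w_1$ is inner, so $x\in[w_1]$. If $j$ is in the support of $x$, condition (b) shows that $v_j$ is inner. Hence $x\in[v_j]$, which contradicts (a).

From now on let $\nu=5$, $I=\{1,2\}$ and $T=\{3,4,5\}$. If $w_1$ is not inner, its second coordinate is non-zero; then $1\notin\supp[w_1,v_2]$ by (b), and $v_2$ is inner by (a). So inner vectors exist and $x$ is defined.

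For $k\in\{1,2\}$, call a vector $y$ of the system \emph{$k$-good} if $x\notin[y]$ and $k\notin\supp[x,y]$. By \eqref{minimal} such a vector is not inner. Thus a $1$-good vector has $y_1=0$ and $y_2\ne0$, and symmetrically for a $2$-good vector. There are two possibilities.
\begin{enumerate}
\item[(i)] If $x\in[w_1]$, then $v_j$ is $1$-good for every $j$ in the support of $x$. Indeed, $x\notin[v_j]$ by (a), and (b) applies because $[x,v_j]\subseteq[w_1,v_j]$.
\item[(ii)] If $x\notin[w_1]$, then $w_1$ is $1$-good. Indeed, $w_1$ is not inner, so $v_2$ is inner and $1\notin\supp[w_1,v_2]$; moreover $[x,w_1]\subseteq[w_1,v_2]$ by \eqref{minimal}.
\end{enumerate}
The same holds with $1$ and $2$ exchanged. In particular, $1$-good and $2$-good vectors exist.

Let $y$ be $1$-good and let $y'$ be $2$-good. Since $y_2\ne0$, we have $y\notin[x,y']$. By \eqref{exceed}, $y$ exceeds both $x$ and $y'$ at two indices, and at least one of them, say $l$, is in $T$. Symmetrically, $y'$ exceeds both $x$ and $y$ at some $p\in T$. Clearly $p\ne l$; let $q$ be the third element of $T$. As $x\notin[y]$, the vector $x$ exceeds $y$ at two indices where $x$ has opposite signs, and these can only be $p$ and $q$. In the same way $x$ exceeds $y'$ at $l$ and $q$, where it has opposite signs. Summing up,
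\begin{equation}\label{shape}
|y_l|>|x_l|>|y'_l|,\qquad |y'_p|>|x_p|>|y_p|,\qquad x_lx_q<0,\qquad x_px_q<0.
\end{equation}
Hence the support of $x$ is $T$, and $q$ is the only index at which $x$ has the sign of $x_q$. Moreover, $l$ is the only index of $T\setminus\{q\}$ at which $x$ exceeds $y'$. So $q$ and $l$ do not depend on the choice of $y$.

If $x\in[w_1]$, by (i) we may take $y=v_l$. Then \eqref{shape} says that the $l$-th coordinate of $v_l$ is non-zero, against (a). The case $x\in[w_2]$ is symmetric. Thus, by (ii), we may take $y=w_1$ and $y'=w_2$.

Put $u=v_l$. Since $y_l\ne0$, condition (b) gives $1\notin\supp[y,u]$. By (a) we have $u_l=0$ and $x\notin[u]$. So $u$ is not inner, and $u_2\ne0$. Applying \eqref{exceed} three times we obtain the following.
\begin{itemize}
\item As $x\notin[u]$, the vector $x$ exceeds $u$ at a positive and at a negative coordinate of $x$. One of them is $q$.
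\item As $u_2\ne0$, we have $u\notin[x,y']$. So $u$ exceeds both $x$ and $y'$ at two indices. These are different from $1$, $l$ and $q$, hence $|u_p|>|y'_p|$.
\item As $y'_1\ne0$, we have $y'\notin[y,u]$. So $y'$ exceeds both $y$ and $u$ at two indices. These are different from $2$, $l$ and $p$, hence $|y'_q|>|y_q|$.
\end{itemize}
Exchanging $1$ with $2$, $y$ with $y'$ and $l$ with $p$, the same argument gives $|y_q|>|y'_q|$, a contradiction.
\end{proof}

Propositions \ref{system} and \ref{nosystem} yield the main result of this section.

\begin{theorem}\label{bounded}
Let $S=\langle n_1,\dots,n_\nu\rangle$ with $\nu\in\{4,5\}$ and let $r\ge1$. If $rn_k\in\tr(S)$ for at least $\nu-3$ indices $k$, then $t(S)\le C(\nu,r)$.

In particular, the type is bounded by an absolute constant among the four-generated semigroups with a canonical reduction, and among the five-generated semigroups having two minimal generators in the trace.
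\end{theorem}

\begin{remark}\rm
The number of minimal equations of $\Bbbk[S]$ is at most $9t(S)+4$ when $\nu=4$, by Bresinsky \cite[Theorem 7]{B}. It is at most $75t(S)^2+5$ when $\nu=5$, by a recent theorem of Goel reported in \cite[Introduction]{C}. Hence the hypothesis of Theorem \ref{bounded} also bounds the number of equations in terms of $r$.
\end{remark}

The number $\nu-3$ cannot be lowered.

\begin{proposition}\label{sharp}
For every $\nu\ge4$ there are numerical semigroups of embedding dimension $\nu$ and arbitrarily large type having at least $\nu-4$ minimal generators in the trace.
\end{proposition}

\begin{proof}
Backelin's examples \cite[p.~75]{FGH} are four-generated semigroups $S_0$ of arbitrarily large type whose generators are less than twice the multiplicity $m$. This settles the case $\nu=4$. Let $k=\nu-4\ge1$. Since $t(S_0)<m$, we may assume $m\ge k+10$.

The Ap\'ery set $\{s\in S_0\mid s-m\notin S_0\}$ has $m$ elements. At most ten of them do not exceed $3m$, because these are sums of at most two generators different from $m$. Let $c+m$ be its $k$-th largest element, so that $c>2m$, and put $S=S_0\cup\{s\in\N\mid s\ge c\}$.

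Exactly $k$ integers of the interval $[c,c+m)$ are not in $S_0$. Together with $S_0$ they generate $S$. They are minimal generators, because two non-zero elements of $S$ with sum less than $c+m$ both lie in $S_0$. The four generators of $S_0$ remain minimal, being less than $2m$. Each new generator $s$ satisfies $s+K(S)\subseteq s+\N\subseteq S$, so it is in $\tr(S)$.

Finally, the pseudo-Frobenius numbers of $S_0$ less than $c$ belong to $\PF(S)$. Those that are at least $c$ give, after adding $m$, elements of the Ap\'ery set that are at least $c+m$. Hence $t(S)\ge t(S_0)-k$.
\end{proof}

\section{Canonical reductions and linkage}

In Proposition \ref{sharp} the generators lying in the trace are the largest ones, and they are there for a trivial reason. A canonical reduction is a condition on the smallest generator, and it requires a different construction. We use linkage \cite{PS} in the following standard form, see \cite[Sections 3.3 and 3.6]{BH}. Let $P$ be a polynomial ring with variables of positive degrees $n_1,\dots,n_\nu$, let $\mathfrak a$ be generated by a homogeneous regular sequence of degrees $d_1,\dots,d_{\nu-1}$, and let $\mathfrak p\supseteq\mathfrak a$ be a homogeneous prime ideal with $\dim P/\mathfrak p=1$. Then
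\begin{equation}\label{link}
\omega_{P/\mathfrak p}\cong\big((\mathfrak a:\mathfrak p)/\mathfrak a\big)(\alpha),\qquad\text{where }\alpha=\sum_i d_i-\sum_j n_j.
\end{equation}
We will choose $\mathfrak a$ so that $\mathfrak a:\mathfrak p$ defines a multiple line, has many generators, and contains the variable of smallest degree. The generators of our semigroups satisfy $n_2+n_5=n_3+n_4$, a relation that also occurs in Backelin's examples.

\begin{theorem}\label{family}
Let $h\ge2$ and $q=2h-1$, and let $S_h$ be generated by
\[
n_1=h(h+1)q,\quad n_2=h(h+2)q-1,\quad n_3=h(h+2)q,\quad n_4=(h+1)^2q,\quad n_5=(h+1)^2q+1.
\]
Then $S_h$ has embedding dimension five, multiplicity $n_1$, a canonical reduction, and type $2h-1$. More precisely, $F=\F(S_h)$ equals $hn_2+hn_3+(h-1)n_4-2n_1$ and
\[
\PF(S_h)=\{F\}\cup\{F-hn_1+2hi\mid 1\le i\le h-1\}\cup\{F-(h+1)n_1+i\mid1\le i\le h-1\}.
\]
\end{theorem}

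\begin{proof}
We have $n_1<n_2<\dots<n_5<2n_1$ and $n_3-n_2=1$, so these integers minimally generate a numerical semigroup. Note also that $n_5=h^2(2h+3)$. A direct computation gives
\begin{equation}\label{relations}
n_2+n_5=n_3+n_4,\quad hn_2=n_1+(h-1)n_5,\quad (h+1)n_3=(h+2)n_1,\quad hn_4=(h+1)n_1.
\end{equation}
Let $P=\Bbbk[x_1,\dots,x_5]$ with $\deg x_j=n_j$, and let $\mathfrak p$ be the kernel of the map onto $R=\Bbbk[S_h]$ sending $x_j$ to $t^{n_j}$. Consider the homogeneous ideals
\begin{align*}
\mathfrak a&=(x_2x_5-x_3x_4,\ \ x_2^h-x_1x_5^{h-1},\ \ x_3^{h+1}-x_1^{h+2},\ \ x_4^h-x_1^{h+1}),\\
\mathfrak q&=(x_1,\ x_2x_5-x_3x_4)+(x_2,x_3)^{h+1}+(x_2,x_4)^h.
\end{align*}
By \eqref{relations} we have $\mathfrak a\subseteq\mathfrak p\cap\mathfrak q$. We first prove that equality holds.

At a common zero of $\mathfrak a$ and $x_5$ we have $x_2=0$ and $x_3x_4=0$. The last two equations then give $x_1=0$, and so $x_3=x_4=0$. Therefore, the four generators of $\mathfrak a$ form a regular sequence, and $P/\mathfrak a$ is Cohen-Macaulay of dimension one.

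Setting $x_2=x_3x_4/x_5$, we identify $\Bbbk[x_2,\dots,x_5]/(x_2x_5-x_3x_4)$ with the ring spanned by the Laurent monomials
\[
x_3^ix_4^jx_5^l\qquad\text{with } i,j\ge0\text{ and }l\ge-\min(i,j).
\]
In this ring the ideal $(x_2,x_3)^{h+1}$ is spanned by the monomials with $i\ge h+1$, and the ideal $(x_2,x_4)^h$ by those with $j\ge h$. Hence $P/\mathfrak q$ is a free $\Bbbk[x_5]$-module of rank $h(h+1)$. As $x_1,\dots,x_4$ are nilpotent in it, $\mathfrak q$ is $(x_1,\dots,x_4)$-primary.

For a finitely generated graded $P$-module $M$ of dimension at most one with Hilbert series $H_M(t)$, put $\mu(M)=\lim_{t\to1}(1-t)H_M(t)$. This number is additive on exact sequences, and it vanishes exactly when $M$ has finite length. We have $\mu(P/\mathfrak p)=1$ and $\mu(P/\mathfrak q)=h(h+1)/n_5$. Since $n_2+n_5=q(2h^2+4h+1)$, we get
\[
\mu(P/\mathfrak a)=\frac{(n_2+n_5)\cdot hn_2\cdot(h+1)n_3\cdot hn_4}{n_1n_2n_3n_4n_5}=\frac{h(2h^2+4h+1)}{n_5}=1+\frac{h(h+1)}{n_5}.
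\]
The ring $P/(\mathfrak p+\mathfrak q)$ has finite length, because $x_1\in\mathfrak q\setminus\mathfrak p$. Thus $\mu(P/(\mathfrak p\cap\mathfrak q))=\mu(P/\mathfrak p)+\mu(P/\mathfrak q)=\mu(P/\mathfrak a)$. It follows that $(\mathfrak p\cap\mathfrak q)/\mathfrak a$ is a submodule of finite length of $P/\mathfrak a$, and so it is zero.

The binomial $x_5^{n_1}-x_1^{n_5}$ is in $\mathfrak p$ but not in the radical of $\mathfrak q$. Hence $\mathfrak a:\mathfrak p=\mathfrak q:\mathfrak p=\mathfrak q$, and \eqref{link} gives
\[
\omega_R(-\alpha)\cong\mathfrak q/\mathfrak a\cong(\mathfrak q+\mathfrak p)/\mathfrak p=\mathfrak qR,\qquad\alpha=hn_2+hn_3+(h-1)n_4-n_1.
\]
So the set of degrees occurring in the ideal $\mathfrak qR$ is $K(S_h)-F+\alpha$. Its minimum is $n_1$, because $x_1\in\mathfrak q$ and $\mathfrak q$ is a proper ideal. We conclude that $F=\alpha-n_1$ and $n_1+K(S_h)\subseteq S_h$, that is, $S_h$ has a canonical reduction.

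It remains to count generators. The ideal $\mathfrak q$ is generated by the $2h+3$ elements
\[
x_1,\qquad x_2x_5-x_3x_4,\qquad x_2^ix_4^{h-i}\ \ (0\le i\le h),\qquad x_2^ix_3^{h+1-i}\ \ (0\le i\le h-1).
\]
They generate it minimally, since modulo $x_5$ they become, up to sign, monomials none of which divides another. Let $\mathfrak n=(x_1,\dots,x_5)$. As $h\ge2$, the four generators of $\mathfrak a$ are congruent modulo $\mathfrak n\mathfrak q$ to $x_2x_5-x_3x_4$, $x_2^h$, $x_3^{h+1}$ and $x_4^h$. Therefore, $\mathfrak q/\mathfrak a$ is minimally generated by $x_1$ and the monomials $x_2^ix_4^{h-i}$ and $x_2^ix_3^{h+1-i}$ with $1\le i\le h-1$. These are $2h-1$ elements, of degrees $n_1$, $(h+1)n_1-2hi$ and $(h+2)n_1-i$. The same degrees are the integers $n_1+F-f$ with $f\in\PF(S_h)$, which gives the stated formula.
\end{proof}

\begin{example}\rm
{\bf 1.} For $h=2$ we get $S_2=\langle18,23,24,27,28\rangle$ with $\PF(S_2)=\{32,53,85\}$. Since $32+53=85$, this first member of the family is even almost symmetric.\\
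{\bf 2.} For $h=3$ we get $S_3=\langle60,74,75,80,81\rangle$ with $\PF(S_3)=\{248,249,313,319,487\}$. The integers $60+487-f$ are
\[
299=74+3\cdot75,\quad298=2\cdot74+2\cdot75,\quad234=74+2\cdot80,\quad228=2\cdot74+80,\quad60,
\]
and all of them are in $S_3$.\\
{\bf 3.} Fix $r\ge1$. By Theorem \ref{bounded}, for $h$ large none of $rn_2,\dots,rn_5$ belongs to $\tr(S_h)$, although $n_1$ does.
\end{example}

A gluing that is not symmetric is never nearly Gorenstein, by \cite[Proposition 3.1]{MS1}. In contrast, a canonical reduction survives a suitable gluing, and this allows us to add generators.

\begin{lemma}\label{glue}
If $S$ has a canonical reduction and embedding dimension $\nu\ge2$, there is a numerical semigroup with a canonical reduction, embedding dimension $\nu+1$ and type $t(S)$.
\end{lemma}

\begin{proof}
Let $m$ be the multiplicity of $S$, and choose an odd $x\in S$ with $x>2m$ that is not a minimal generator. The gluing $S'=\langle2n_1,\dots,2n_\nu,x\rangle$ has embedding dimension $\nu+1$ and multiplicity $2m$. Moreover, $\PF(S')=\{2f+x\mid f\in\PF(S)\}$ by \cite[Proposition 6.6]{N}. Thus $t(S')=t(S)$, and
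\[
2m+\F(S')-(2f+x)=2(m+\F(S)-f)\in S'
\]
for every $f\in\PF(S)$.
\end{proof}

\begin{corollary}\label{threshold}
The type of the numerical semigroups with embedding dimension $\nu$ and a canonical reduction is bounded if and only if $\nu\le4$. For each $\nu\ge5$, every odd integer greater than one is the type of such a semigroup.
\end{corollary}

\begin{proof}
The type is at most two for $\nu\le3$, and it is bounded for $\nu=4$ by Theorem \ref{bounded}. For $\nu\ge5$, apply Lemma \ref{glue} $\nu-5$ times to the semigroups of Theorem \ref{family}.
\end{proof}

\section{Further questions and open problems}

Propositions \ref{system} and \ref{sharp} hold in every embedding dimension, so it is natural to ask how far Theorem \ref{bounded} extends.

\begin{question}
For which $\nu\ge6$ is the type bounded among the semigroups of embedding dimension $\nu$ having $\nu-3$ minimal generators in the trace?
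\end{question}

Our argument cannot decide this, because Proposition \ref{nosystem} fails for $\nu=6$. Indeed, the vectors
\[
v_1=v_2=e_3-e_4,\qquad v_3=v_4=e_5-e_6,\qquad v_5=v_6=e_1-e_2,\qquad w_k=v_k
\]
form an $I$-system for every $I$. It is worth recalling that in high embedding dimension even symmetry does not bound all the Betti numbers: Goel has constructed symmetric semigroups with arbitrarily many minimal relations for every $\nu\ge8$, see \cite[Introduction]{C}.

The constants $C(\nu,r)$ come from a pigeonhole argument and are surely far from the truth. For $r=1$ and $\nu=4$ the value four is proposed in \cite[Question 4.4]{MS1} for semigroups with a canonical reduction. For $\nu=5$ we ask the following.

\begin{question}
What is the largest type of a five-generated numerical semigroup having two minimal generators in the trace? How does the optimal bound in Theorem \ref{bounded} grow with $r$?
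\end{question}

Finally, the type of $S_h$ is asymptotic to $(4m)^{1/3}$, where $m$ is its multiplicity.

\begin{question}
Is the type of a five-generated numerical semigroup of multiplicity $m$ with a canonical reduction always $O(m^{1/3})$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BF} V. Barucci, R. Fr\"oberg, \emph{One-dimensional almost Gorenstein rings}, J. Algebra {\bf 188} (1997), 418--442.

\bibitem{BFR} M. B. Branco, M. C. Faria, J. C. Rosales, \emph{Positioned numerical semigroups}, J. Algebra Appl. {\bf 20} (2021).

\bibitem{B} H. Bresinsky, \emph{Binomial generating sets for monomial curves, with applications in $\mathbb A^4$}, Rend. Sem. Mat. Univ. Politec. Torino {\bf 46} (1988), 353--370.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{C} K. Chomicz, \emph{The type and cardinality of minimal presentations of numerical semigroups with embedding dimension four}, arXiv:2609.04000.

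\bibitem{FGH} R. Fr\"oberg, C. Gottlieb, R. H\"aggkvist, \emph{On numerical semigroups}, Semigroup Forum {\bf 35} (1987), 63--83.

\bibitem{GW} S. Goto, K. Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan {\bf 30} (1978), 179--213.

\bibitem{HHS} J. Herzog, T. Hibi, D. I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. {\bf 233} (2019), 133--165.

\bibitem{M1} A. Moscariello, \emph{On the type of an almost Gorenstein monomial curve}, J. Algebra {\bf 456} (2016), 266--277.

\bibitem{M2} A. Moscariello, \emph{On the boundedness of the type of an almost Gorenstein monomial curve in $\mathbb A^5$}, arXiv:2208.14100.

\bibitem{MSa} A. Moscariello, A. Sammartano, \emph{Open problems on relations of numerical semigroups}, arXiv:2406.00790.

\bibitem{MS1} A. Moscariello, F. Strazzanti, \emph{Nearly Gorenstein vs almost Gorenstein affine monomial curves}, arXiv:2003.05391.

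\bibitem{MS2} A. Moscariello, F. Strazzanti, \emph{Nearly Gorenstein numerical semigroups with five generators have bounded type}, Comm. Algebra (2025).

\bibitem{N} H. Nari, \emph{Symmetries on almost symmetric numerical semigroups}, Semigroup Forum {\bf 86} (2013), 140--154.

\bibitem{PS} C. Peskine, L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. {\bf 26} (1974), 271--302.

\bibitem{R} M. Rahimi, \emph{Rings with canonical reduction}, arXiv:1712.00755.

\bibitem{RG} J. C. Rosales, P. A. Garc\'ia-S\'anchez, \emph{Numerical semigroups}, Developments in Mathematics {\bf 20}, Springer, 2009.

\bibitem{S} D. I. Stamate, \emph{Betti numbers for numerical semigroup rings}, arXiv:1801.00153.

\end{thebibliography}

\end{document}
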